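\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tA}{Theorem~\ref{t:universal}}
\newtheorem*{tB}{Theorem~\ref{t:diophantine}}
\newtheorem*{tC}{Theorem~\ref{t:metabelian}}
\newtheorem*{tD}{Theorem~\ref{t:embedding}}
\newtheorem*{tE}{Corollary~\ref{c:soluble}}

\newcommand{\e}{{\rm e}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\m}{\mathbf}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\vty}[1]{\mathsf{#1}}
\newcommand{\eq}{\approx}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\begin{frontmatter}

\title{From computations to free and finitely presented $\ell$-groups}
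\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that free lattice-ordered groups ($\ell$-groups) of rank at least two have undecidable universal theories, answering a question from the problem list of Bludov, Glass, Kopytov, and Medvedev. We also prove that no algorithm decides whether a system of equations with coefficients has a solution in such an $\ell$-group. Both results hold for free distributive $\ell$-monoids as well, and the second holds in rank at least three for every nontrivial variety of $\ell$-groups. We then establish a Higman embedding theorem that keeps control of identities: every finitely generated, recursively presented member of a finitely based variety $\vty{V}$ of $\ell$-groups embeds into a finitely presented $\ell$-group in $\vty{VA}^3$, where $\vty{A}$ is the Abelian variety. In particular, Higman's theorem holds within the soluble $\ell$-groups and within the normal-valued $\ell$-groups. We also construct a finitely presented metabelian $\ell$-group with undecidable word problem.
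\end{abstract}

\begin{keyword}
Lattice-ordered groups, distributive lattice-ordered monoids, universal theory, Diophantine problem, Higman embedding.
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{s:intro}

A {\em lattice-ordered group} ({\em $\ell$-group}) is a group with a lattice order that is invariant under left and right translations, regarded as an algebra with operations $\mt,\jn,\cdot,{}^{-1},\e$. Forgetting the inverse leaves a {\em distributive $\ell$-monoid}, that is, a monoid and distributive lattice in which multiplication on either side preserves binary meets and joins. We denote these two varieties by $\vty{LG}$ and $\vty{DLM}$. Their members can be represented by maps on chains, with the lattice operations computed pointwise:

\begin{theorem}[Holland~\cite{Hol63}; Anderson and Edwards~\cite{AE84}]\label{t:rep}
Each $\ell$-group is isomorphic to an $\ell$-group of order-automorphisms of a chain, and each distributive $\ell$-monoid to a distributive $\ell$-monoid of order-endomorphisms of a chain.
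\end{theorem}

The equations valid in these algebras are well understood. Holland and McCleary~\cite{HM79} gave a decision procedure for $\vty{LG}$. Colacito, Galatos, Metcalfe, and Santschi gave one for $\vty{DLM}$ and connected the two theories:

\begin{theorem}[\cite{CGMS22}]\label{t:cgms}
$\vty{LG}$ and $\vty{DLM}$ satisfy the same inverse-free equations.
\end{theorem}

For free groups and free monoids, decidability reaches far beyond the word problem. Makanin showed that the solvability of equations is decidable in both~\cite{Mak77,Mak82}, and that free groups have decidable universal theories~\cite{Mak84}. For ordered structures, Draisma, Metcalfe, and Santschi~\cite{DMS26} recently proved that the universal theory of commutative distributive $\ell$-monoids is decidable. Whether the universal theory of a free $\ell$-group of rank $n\ge2$ is decidable is Problem~1.17 in the list of Bludov, Glass, Kopytov, and Medvedev~\cite{BGKM09}. Our first result gives a negative answer.

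Let $\vty{A}$ be the variety of Abelian $\ell$-groups. For varieties $\vty{U},\vty{V}$ of $\ell$-groups, let $\vty{UV}$ be the variety of $\ell$-groups that have an $\ell$-ideal in $\vty{U}$ with quotient in $\vty{V}$; this product is associative (see~\cite{GHM80,KM94}). We write $\m{F}_{\vty{V}}(n)$ for the free algebra of rank $n$ in $\vty{V}$. A variety of distributive $\ell$-monoids is said to contain an $\ell$-group if it contains its inverse-free reduct.

\begin{tA}
Let $\vty{V}$ be $\vty{DLM}$ or any variety of $\ell$-groups containing $\vty{A}^2$, and let $n\ge 2$. The universal theory of $\m{F}_{\vty{V}}(n)$ is undecidable, already for inverse-free quasiequations.
\end{tA}

The {\em Diophantine problem} for a free algebra asks whether a given finite system of equations, with coefficients from the algebra, has a solution in the algebra. No negated equations are available here, and a different method is needed.

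\begin{tB}
Let $\vty{V}$ be a variety of $\ell$-groups or of distributive $\ell$-monoids. The Diophantine problem for $\m{F}_{\vty{V}}(n)$ is undecidable if $\vty{V}$ contains $\Z$ and $n\ge3$, or if $\vty{V}$ contains $\vty{A}^2$ and $n\ge2$.
\end{tB}

The first case covers every nontrivial variety of $\ell$-groups. For $\vty{A}$, it sharpens the theorem of Glass, Macintyre, and Point~\cite{GMP05} that the full first-order theory of $\m{F}_{\vty{A}}(n)$ is undecidable for $n\ge3$.

We then turn to finite presentations, always taken in $\vty{LG}$ and never relative to a smaller variety. Glass and Gurevich~\cite{GG83} found a finitely presented $\ell$-group with undecidable word problem. Glass~\cite{Gla06} proved the analogue of Higman's embedding theorem~\cite{Hig61}: every finitely generated, recursively presented $\ell$-group embeds into a finitely presented one. We strengthen both theorems, without using either, by controlling the identities of the $\ell$-group that is constructed.

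\begin{tC}
There is a finitely presented $\ell$-group in $\vty{A}^2$ with undecidable word problem.
\end{tC}

For groups, derived length three is needed for such an example~\cite{Hal59,Kha81}. Our main structural result is the following.

\begin{tD}
Let $\vty{V}$ be a finitely based variety of $\ell$-groups. Every finitely generated, recursively presented member of $\vty{V}$ embeds into a finitely presented $\ell$-group that belongs to $\vty{VA}^3$.
\end{tD}

\begin{tE}
A finitely generated soluble $\ell$-group embeds into a finitely presented soluble $\ell$-group if and only if it is recursively presented, and the derived length need increase by at most two. The same equivalence holds with ``normal-valued'' in place of ``soluble''.
\end{tE}

This may be compared with the theorem of Baumslag and Remeslennikov that finitely generated metabelian groups embed into finitely presented metabelian groups (see~\cite{Bau73}).

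Maps act on the right throughout, $s\le t$ stands for the equation $s\mt t\eq s$, and $|g|:=g\jn g^{-1}$. Products of chains are ordered lexicographically, with the first coordinate dominant. The unit vectors of $\Z^2$ are $\delta_1,\delta_2$. We use two basic facts from~\cite{KM94} without comment: $\ell$-group terms can be effectively rewritten as joins of meets of group words, and an $\ell$-group generated by pairwise commuting elements is Abelian. Finally, $\m{W}$ denotes the $\ell$-group of all maps
\[
(k,\rho)\mapsto(k+d,\,\rho+\psi(k))\qquad(d\in\Z,\ \psi\colon\Z\to\R)
\]
of the chain $\Z\times\R$. The maps with $d=0$ form an Abelian $\ell$-ideal with quotient $\Z$, so $\m{W}\in\vty{A}^2$.

\section{From counter machines to quasiequations}\label{s:universal}

In this section, we prove Theorem~\ref{t:universal}. A computation is drawn in $\N^2$, and the two directions of the plane are represented by commuting variables. When the drawing is finite, its rows can be laid end to end, so both variables can be interpreted as powers of one element. This makes it possible to realize the drawing in a free algebra. Counter machines were used for a related purpose in modal logic by Chagrov~\cite{Cha92}.

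A {\em rule} over a finite set $B$ is an expression
\begin{equation}\label{eq:rule}
(b_0,v_0),\dots,(b_l,v_l)\Rightarrow(b,v),
\end{equation}
where $b_0,\dots,b_l,b\in B$, $v_0,\dots,v_l,v\in\{0,1\}^2$, and $v_0=0$. A set $C\subseteq B\times\N^2$ is {\em closed} under this rule if $(b,w+v)\in C$ whenever $w\in\N^2$ and $(b_h,w+v_h)\in C$ for all $h$. A {\em rule system} $\cR$ consists of a set $B$, finitely many rules over $B$, and two distinguished symbols $\sigma,\bot\in B$. Let $C_\cR$ be the least set containing $(\sigma,0)$ that is closed under these rules. We call $\cR$ {\em bad} if $\bot$ occurs in $C_\cR$, and {\em good} if $C_\cR$ is finite and $\bot$ does not occur in it.

\begin{lemma}\label{l:insep}
No decidable set contains all the good rule systems and none of the bad ones.
\end{lemma}
\begin{proof}
Consider deterministic two-counter machines with two halting states, $\top$ and $\bot$, started in a state $q_0$ with both counters at zero. Since these machines simulate Turing machines~\cite{Min67}, those that reach $\top$ are recursively inseparable from those that reach $\bot$.

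Given a machine, let $B$ consist of its states and four new symbols $\sigma,\Box,\zeta_1,\zeta_2$. For all states $q$, $i\in\{1,2\}$, and $\{v,v',v''\}=\{\delta_1,\delta_2,\delta_1+\delta_2\}$, take the rules
\begin{gather*}
(\sigma,0)\Rightarrow(q_0,0);\qquad(\sigma,0)\Rightarrow(\zeta_i,0);\qquad(q,0)\Rightarrow(\Box,0);\\
(\Box,0),(\Box,v),(\Box,v')\Rightarrow(\Box,v'');\qquad(\zeta_i,0),(\Box,\delta_{3-i})\Rightarrow(\zeta_i,\delta_{3-i}).
\end{gather*}
If the instruction at $q$ is ``increment counter $i$ and go to $q'$'', add $(q,0)\Rightarrow(q',\delta_i)$. If it is ``go to $q'$ if counter $i$ is zero, and otherwise decrement it and go to $q''$'', add
\[
(q,0),(\zeta_i,0)\Rightarrow(q',0)\quad\text{and}\quad(\Box,0),(q,\delta_i)\Rightarrow(q'',0).
\]
Let $J_i$ be the set of values taken by counter $i$ in the run, an initial segment of $\N$, and let $J:=J_1\times J_2$. Let $C$ consist of $(\sigma,0)$, the configurations $(q,w)$ of the run, the pairs $(\Box,w)$ with $w\in J$, and the pairs $(\zeta_i,w)$ with $w\in J$ and $w_i=0$. Then $C$ is closed under the rules, so $C_\cR\subseteq C$.

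The reverse inclusion follows by induction along the run. Suppose that $\Box$ has been derived throughout the rectangle spanned by the counter values so far. Then $\zeta_1$ and $\zeta_2$ are derived along its sides on the axes, and hence so is the next configuration. If that configuration lies outside the rectangle, it is adjacent to one side, and the rules for $\Box$ fill in the new row or column.

So $\cR$ is good if the machine reaches $\top$, and bad if it reaches $\bot$.
\end{proof}

We associate with $\cR$ an inverse-free quasiequation $Q_\cR$ in variables $x,y,r$, and $t_b$ for $b\in B$. Let $p_{(i,j)}:=x^iy^j$ and $\m{1}:=(1,1)$, and for $v\in\{0,1\}^2$, let
\[
[b,v]:=p_v\,t_b\,p_{\m{1}-v}.
\]
The premises of $Q_\cR$ state that $x,y,r$ commute pairwise, that $t_\bot\le r$, and that $\bigwedge_h[b_h,v_h]\le[b,v]$ for each rule~(\ref{eq:rule}) of $\cR$. Its conclusion is $t_\sigma\le r$.

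In a distributive $\ell$-monoid whose monoid reduct is cancellative, inequalities can be cancelled too. Indeed, $ac\le bc$ gives $(a\mt b)c=ac$ and hence $a\le b$, and similarly on the left.

\begin{lemma}\label{l:bad}
If $\cR$ is bad, then $Q_\cR$ is valid in every cancellative distributive $\ell$-monoid.
\end{lemma}
\begin{proof}
Fix elements satisfying the premises and let $C:=\{(b,w)\mid t_\sigma p_w\le p_wt_b\}$. Clearly, $(\sigma,0)\in C$. Consider a rule~(\ref{eq:rule}) with $(b_h,w+v_h)\in C$ for all $h$. Multiplying on the right by $p_{\m{1}-v_h}$ gives $t_\sigma p_{w+\m{1}}\le p_w[b_h,v_h]$. Taking the meet over $h$,
\[
t_\sigma p_{w+v}\,p_{\m{1}-v}\le p_w[b,v]=p_{w+v}t_b\,p_{\m{1}-v},
\]
so $(b,w+v)\in C$. Hence $C_\cR\subseteq C$. For some $w$, therefore, $t_\sigma p_w\le p_wt_\bot\le rp_w$, and so $t_\sigma\le r$.
\end{proof}

To refute $Q_\cR$ for good $\cR$, we need an element that can serve as an isolated mark. For variables $f,g$ and $M\ge1$, let
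\[
z:=f\mt g\quad\text{and}\quad u_M:=fz^M\mt\bigwedge_{d=1}^Mz^dgz^{M-d},
\]
and let $\eps_M$ be the equation $u_M\le z^{M+1}$. For $1\le d\le M$, every distributive $\ell$-monoid satisfies
\begin{equation}\label{eq:marker}
z^du_M\mt u_Mz^d\;\le\;z^dfz^M\mt z^dgz^M\;=\;z^{M+1+d}.
\end{equation}

\begin{lemma}\label{l:good}
If $\cR$ is good, then there is an $M$ such that $Q_\cR$ fails in every cancellative distributive $\ell$-monoid in which $\eps_M$ fails.
\end{lemma}
\begin{proof}
Choose $N$ with $C_\cR\subseteq B\times\{0,\dots,N\}^2$. The additive map $\nu(i,j):=i+(N+2)j$ is injective on $\{-1,\dots,N\}^2$. Let $K:=\nu(1,1)$, $L:=\nu(N,N)$, and $M:=K+L$. Given $f,g$ with $u:=u_M\not\le z^{M+1}$, define
\[
x:=z,\quad y:=z^{N+2},\quad r:=z^{L+M+1},\quad t_b:=r\jn\bigvee_{(b,w)\in C_\cR}z^{L-\nu(w)}uz^{\nu(w)}.
\]
Then $x,y,r$ commute and $t_\bot=r$. The conclusion of $Q_\cR$ fails, since $z^Lu\le t_\sigma\le r$ would give $u\le z^{M+1}$.

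It remains to check the premise belonging to a rule~(\ref{eq:rule}). Writing $U_k:=z^{L-k}uz^{K+k}$ for $-K\le k\le L$, we have for all $b$ and $v$,
\[
[b,v]=rz^K\jn\bigvee_{(b,w)\in C_\cR}U_{\nu(w-v)}.
\]
If $k<k'$ and $d:=k'-k$, then~(\ref{eq:marker}) yields
\[
U_k\mt U_{k'}=z^{L-k'}(z^du\mt uz^d)z^{K+k}\le rz^K.
\]
By distributivity, $\bigwedge_h[b_h,v_h]$ is therefore the join of $rz^K$ and those $U_k$ for which there exist $(b_h,w_h)\in C_\cR$ with $\nu(w_h-v_h)=k$ for all $h$. For such a $k$, the injectivity of $\nu$ gives $w_h=w_0+v_h$ for all $h$. So $(b,w_0+v)\in C_\cR$ and $U_k\le[b,v]$, as required.
\end{proof}

These three lemmas together yield:

\begin{proposition}\label{p:classes}
Let $\vty{K}$ be a class of $\ell$-groups or of cancellative distributive $\ell$-monoids in which none of the equations $\eps_M$ is valid. It is undecidable whether an inverse-free quasiequation is valid in $\vty{K}$.
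\end{proposition}

\begin{theorem}\label{t:universal}
Let $\vty{V}$ be $\vty{DLM}$ or any variety of $\ell$-groups containing $\vty{A}^2$, and let $n\ge 2$. The universal theory of $\m{F}_{\vty{V}}(n)$ is undecidable, already for inverse-free quasiequations.
\end{theorem}
\begin{proof}
Let $z\in W$ add $1$ to the first coordinate. Let $h\in W$ add $1$ to the second coordinate on $\{0\}\times\R$ and fix all other points. Put $h':=\bigvee_{d=1}^Mz^{-d}hz^d$, $f:=hz$, and $g:=h'z$. Since $h\mt h'=\e$, we have $f\mt g=z$. Since $z^dh'z^{-d}\ge h$ for $1\le d\le M$, we have $u_M=hz^{M+1}>z^{M+1}$.

So each $\eps_M$ fails in $\m{W}$ and, having just two variables, also in $\m{F}_{\vty{V}}(n)$. By Theorem~\ref{t:cgms}, $\m{F}_{\vty{DLM}}(n)$ embeds into $\m{F}_{\vty{LG}}(n)$ and is cancellative. Hence Proposition~\ref{p:classes} applies in every case.
\end{proof}

The quasiequations valid in $\m{F}_{\vty{V}}(\omega)$ are those that are {\em admissible} in $\vty{V}$. Admissibility is therefore undecidable for both $\vty{LG}$ and $\vty{DLM}$. Since their equational theories are decidable, the non-admissible quasiequations can be enumerated, and so the admissible ones have no recursive basis.

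\section{From loops to equations with coefficients}\label{s:diophantine}

In this section, we prove Theorem~\ref{t:diophantine}. We construct systems of equations that have a solution in every distributive $\ell$-monoid if a given loop is contractible, and no solution in the relevant free algebras otherwise. Topological undecidability results were first applied to Abelian $\ell$-groups by Glass and Madden~\cite{GM84}. The passage from loops to colourings below is a variant of one used in distributed computing~\cite{GK99}.

A {\em framed graph} is a finite set $D$ with a reflexive, symmetric adjacency relation and subsets $S_1,\dots,S_4$. A {\em colouring} is a map $\chi\colon\{0,\dots,N\}^2\to D$, for some $N\ge1$, such that points differing by at most $1$ in each coordinate have adjacent colours and, for all $j$,
\[
\chi(0,j)\in S_1,\quad\chi(j,0)\in S_2,\quad\chi(N,j)\in S_3,\quad\chi(j,N)\in S_4.
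\]
Given a closed square in $\R^2$ with sides numbered $1,\dots,4$ in cyclic order, a {\em cover} is a family $(C_v)_{v\in D}$ of closed sets whose union is the square, such that $C_v\cap C_w=\emptyset$ for non-adjacent $v,w$, and $C_v$ misses side $k$ for $v\notin S_k$.

\begin{lemma}\label{l:colouring}
A framed graph that has a cover has a colouring. Moreover, it is undecidable whether a framed graph has a colouring.
\end{lemma}
\begin{proof}
Disjoint compact sets are at positive distance. So, given a cover, it suffices to take a fine enough grid and give each grid point a colour $v$ such that $C_v$ contains the point.

Now fix a finitely presented group with undecidable word problem. Given a word $w$, add a generator $s$ and the relation $s=w$, triangulate the presentation complex, and take the barycentric subdivision. This effectively produces a finite simplicial complex $X$ in which pairwise adjacent vertices span a simplex. The loop $s$ is an induced cycle of $X$ with at least six edges, and it is contractible if and only if $w$ is trivial. Divide this cycle into four consecutive arcs, each with at least one edge, and let $S_1,\dots,S_4$ be their vertex sets. The $1$-skeleton of $X$ is then a framed graph.

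A colouring extends to a simplicial map from the triangulated grid to $X$. This map sends side $k$ to a path in the $k$th arc joining its endpoints, so $s$ is contractible. Conversely, if $s$ is contractible, there is a continuous map from a square to $X$ that sends side $k$ into the $k$th arc. Let $C_v$ be the set of points at whose image the barycentric coordinate of $v$ is maximal. These sets form a cover, so there is a colouring.
\end{proof}

Fix a framed graph and three coefficients $x_1,x_2,z$, and put $a_i:=x_i\jn\e$. The system $\Sigma$ has unknowns $h_i,m_i,n_i$ for $i\in\{1,2\}$ and $u_v$ for $v\in D$. With the abbreviations
\[
s_1:=a_1za_1m_1m_2,\quad s_2:=m_1a_2za_2m_2,\quad s_3:=n_1m_2,\quad s_4:=m_1n_2,
\]
it consists of the following equations:
\begin{enumerate}
\item[(E1)] $(x_i\mt\e)h_i\mt\e\le x_i$ and $m_i\le h_izh_in_i$, for $i\in\{1,2\}$;
\item[(E2)] $\bigwedge_{v\in D}u_v\le m_1m_2$;
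\item[(E3)] $a_1m_1m_2\mt m_1a_2m_2\le u_v\jn u_w$, for non-adjacent $v,w$;
\item[(E4)] $s_k\le u_v$, for $1\le k\le4$ and $v\notin S_k$.
\end{enumerate}

\begin{lemma}\label{l:solution}
If the framed graph has a colouring, then $\Sigma$ has a solution in every distributive $\ell$-monoid, for any choice of $x_1,x_2,z$.
\end{lemma}
\begin{proof}
Let $\chi$ be a colouring of $\{0,\dots,N\}^2$. By Theorem~\ref{t:rep}, we may work with endomorphisms of a chain. Fix $i\in\{1,2\}$, omit this subscript, and define
\begin{gather*}
f_j:=a^jza^j,\qquad t_0:=\e,\qquad t_j:=f_jt_{j-1}\quad(1\le j\le N),\\
h:=a^N,\qquad m:=\bigwedge_{j\le N}t_j,\qquad n:=\bigwedge_{j<N}t_j.
\end{gather*}
Since $a\ge\e$, the elements $f_j$ increase with $j$. Hence $t_j\ge azam$ for $j>0$, and $m\le t_{j+1}\le hzht_j$ for $j<N$. The latter gives $m\le hzhn$. The other half of (E1) is clear at any point $p$ with $(p)x\ge p$. If $q:=(p)x<p$, then $(q)x\le q$, so $q$ is fixed by $a$ and $h$, and (E1) again holds at $p$.

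We claim next that
\begin{equation}\label{eq:convex}
am\le t_j\jn t_{j'}\quad\text{whenever }j+2\le j'.
\end{equation}
Let $p$ be a point. If $(p)af_{j+1}\le p$, then $(p)am\le(p)af_{j+1}t_j\le(p)t_j$. Otherwise, $(p)f_{j'}\ge(p)af_{j+1}a\ge(p)a$, and so $(p)t_{j'}\ge(p)at_{j'-1}\ge(p)am$.

Restoring the subscripts, define for each colour $v$ used by $\chi$,
\[
u_v:=\bigwedge_{\chi(j,l)=v}t_{1,j}\,t_{2,l}.
\]
For unused colours, let $u_v:=a_1m_1m_2\jn s_1\jn\dots\jn s_4$; this satisfies all instances of (E3) and (E4) that involve $v$. The meet of all the products $t_{1,j}t_{2,l}$ is $m_1m_2$, which gives (E2). Two grid points with non-adjacent colours differ by at least $2$ in some coordinate, so (E3) follows from~(\ref{eq:convex}) and distributivity. Finally, a colour $v\notin S_k$ does not occur on side $k$ of the grid. So (E4) follows from the inequalities $t_{i,j}\ge a_iza_im_i$ for $j>0$ and $t_{i,j}\ge n_i$ for $j<N$.
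\end{proof}

For the converse, we evaluate a solution in $\m{W}$. Let $\tau_\xi$ be the central element of $\m{W}$ that adds $\xi\in\R$ to the second coordinate. Call a family of homomorphisms $\varphi_\theta\colon\m{F}\to\m{W}$, indexed by $\theta\in[-1,1]^2$, {\em continuous} if each $t\in F$ is sent to maps
\[
(k,\rho)\mapsto(k+d,\,\rho+\psi(k,\theta)),
\]
where $d$ does not depend on $\theta$ and $\psi$ is continuous in $\theta$. This property is preserved by the $\ell$-group operations, so it need only be checked on generators.

\begin{lemma}\label{l:sound}
Suppose that a continuous family $\varphi_\theta\colon\m{F}\to\m{W}$ sends $x_1,x_2,z\in F$ to $\tau_{\theta_1},\tau_{\theta_2},\tau_{-1}$. If $\Sigma$ has a solution in $\m{F}$, then the framed graph has a cover.
\end{lemma}
\begin{proof}
We suppress $\varphi_\theta$ from the notation. By continuity, the set of $\theta$ for which $(p)s\le(p)t$ is closed, for any $s,t\in F$ and any point $p$. Fix a solution and a point $o\in\Z\times\R$, and consider the closed sets
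\[
C_v:=\{\theta\mid(o)u_v\le(o)m_1m_2\}.
\]
By (E2), their union is $[-1,1]^2$. If $\theta_1,\theta_2>0$, then $a_1$ and $a_2$ are central and move every point up. So by (E3), no such $\theta$ belongs to $C_v\cap C_w$ for non-adjacent $v,w$. If $\theta_i=1$, then $s_i=\tau_1m_1m_2$. So by (E4), $C_v$ misses the segment $\theta_i=1$ for $v\notin S_i$.

If $\theta_i<0$, then $x_i$ moves every point down, and the first half of (E1) gives $h_i\le\e$. By continuity, this remains true when $\theta_i=0$. The second half then gives $m_i\le\tau_{-1}n_i$, and so $(o)m_1m_2<(o)s_{i+2}$ on the segment $\theta_i=0$. By compactness, there is an $\eta\in(0,1)$ such that this strict inequality also holds on the segment $\theta_i=\eta$, for both $i$. By (E4), $C_v$ misses that segment for $v\notin S_{i+2}$. The sets $C_v\cap[\eta,1]^2$ therefore form a cover.
\end{proof}

\begin{theorem}\label{t:diophantine}
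Let $\vty{V}$ be a variety of $\ell$-groups or of distributive $\ell$-monoids. The Diophantine problem for $\m{F}_{\vty{V}}(n)$ is undecidable if $\vty{V}$ contains $\Z$ and $n\ge3$, or if $\vty{V}$ contains $\vty{A}^2$ and $n\ge2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{l:colouring}--\ref{l:sound}, it suffices to find coefficients and a continuous family as in Lemma~\ref{l:sound}. Free generators not mentioned below are sent to $\e$.

If $\vty{V}$ contains $\Z$, then it contains $\R\cong\{\tau_\xi\mid\xi\in\R\}$, since term functions on $\R$ are continuous and positively homogeneous. For $n\ge3$, we may therefore take $x_1,x_2,z$ to be free generators.

Suppose that $\vty{V}$ contains $\m{W}$, and let $f,g$ be free generators. Let $\psi_\theta\colon\Z\to\R$ be the function of period $3$ for which $\psi_\theta(k)+\psi_\theta(k+1)$ takes the values $\theta_1+2$, $\theta_2$, and $-1$ at $k=0,1,2$. It depends continuously on $\theta$. Define $\varphi_\theta$ by
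\[
(k,\rho)f:=(k+1,\rho+\psi_\theta(k))\quad\text{and}\quad(k,\rho)g:=(k-1,\rho).
\]
On each line $\{k\}\times\R$, the words $w_1:=f^2g^2$, $w_2:=g^2f^2$, and $w_3:=fg^2f$ act, in some order, as translations by the numbers $\theta_1+2\ge\theta_2\ge-1$. So we may take
\[
z:=w_1\mt w_2\mt w_3,\qquad x_1:=(w_1\jn w_2\jn w_3)z^2,\qquad x_2:=\bigvee_{i<j}(w_i\mt w_j).\qedhere
\]
\end{proof}

For $\ell$-groups, a single equation suffices, since the equations $s_i\eq t_i$ are jointly equivalent to $\bigvee_i|s_it_i^{-1}|\eq\e$. Neither Theorem~\ref{t:universal} nor Theorem~\ref{t:diophantine} extends to the free $\ell$-group of rank one. That $\ell$-group is $\Z\times\Z$ with the product order, and is interpretable in Presburger arithmetic.

\section{From tilings to finitely presented $\ell$-groups}\label{s:tilings}

In this section, we show how finitely many relations can force an $\ell$-group to act like a wreath product (Lemma~\ref{l:blocks}). As a first application, we obtain Theorem~\ref{t:metabelian}, whose proof is also a simple model for the construction in Section~\ref{s:embedding}.

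Let $c\ge\e$ be an automorphism of a chain $\Omega$. A {\em component} of $c$ is the convex hull of the $c$-orbit of a point moved by $c$. The components partition the set of points moved by $c$, and they have the following properties.
\begin{enumerate}
\item[(C1)] If $|g|\le c$, then $g$ maps each component onto itself and fixes all other points.
\item[(C2)] Suppose that $c=\bigvee_{b\in B}t_b$, where $B$ is finite and $t_b\mt t_{b'}=\e$ for $b\ne b'$. Then on each component, one $t_b$ agrees with $c$ and the others act trivially. We call this $b$ the {\em colour} of the component.
\end{enumerate}
The first is immediate. For the second, each point moved by $c$ is moved by exactly one $t_b$, and $t_b$ agrees with $c$ at every point that it moves. So the components of $t_b$ are components of $c$.

Let $\Omega/c$ be the chain obtained by collapsing each component to a point. The automorphisms of $\Omega$ that permute the components form an $\ell$-group, and their action on $\Omega/c$ is an $\ell$-group homomorphism. For an $\ell$-group $\m{H}$ of such automorphisms, let $\m{H}_c$ be the kernel of this action. It is an $\ell$-ideal of $\m{H}$ and embeds into the product of its restrictions to the components.

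\begin{lemma}\label{l:blocks}
Let $\m{H}$ permute the components of $c$, let $\Gamma$ be a subgroup of $\m{H}$ that acts freely on the set of components, and let $\m{E}$ be an $\ell$-subgroup of $\m{H}_c$ normalized by $\Gamma$. Suppose that, on each component, each member of a generating set of $\m{H}$ agrees with some element of $E\Gamma$. Then, on each component, each element of $H_c$ agrees with some element of $E$.
\end{lemma}
\begin{proof}
The set of elements of $H$ that agree on each component with some element of $E\Gamma$ is closed under products and inverses, since $E\Gamma$ is a group. It is also closed under joins. Indeed, consider $h\gamma$ and $h'\gamma'$ on a component $\Delta$, where $h,h'\in E$ and $\gamma,\gamma'\in\Gamma$. If $\gamma=\gamma'$, their join is $(h\jn h')\gamma$. Otherwise, $\Delta\gamma$ and $\Delta\gamma'$ are disjoint convex sets, so the join agrees on all of $\Delta$ with one of the two maps. The set in question is therefore $H$. Finally, if $h\gamma$ preserves $\Delta$, then $\gamma=\e$.
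\end{proof}

A {\em tile set} is a finite set $B$ with two binary relations, specifying which tiles may follow which in the directions $\delta_1$ and $\delta_2$. A {\em tiling} is a map $\Z^2\to B$ that respects these relations. We need three classical facts.
\begin{enumerate}
\item[(T1)] Some tile set has tilings, but none that is invariant under a nonzero translation~\cite{Rob71}.
\item[(T2)] For some tile set, it is undecidable whether a given finite pattern extends to a tiling (see~\cite{Rob71}).
\item[(T3)] For each computable sequence $\alpha_0,\alpha_1,\dots$ over a finite alphabet, there is a tile set, with tiles labelled by letters and a distinguished {\em seed} tile, that has tilings with the seed at the origin, and in each of these the tile at $(i,0)$ has label $\alpha_i$ for all $i\ge0$.
\end{enumerate}
Fact (T3) is an instance of Wang's simulation of Turing machines (see~\cite{Han74,Rob71}). The seed forces a quadrant to display a non-halting computation on an infinite input written along its bottom row, and we use a machine that halts just when its input differs from $\alpha$.

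\begin{theorem}\label{t:metabelian}
There is a finitely presented $\ell$-group in $\vty{A}^2$ with undecidable word problem.
\end{theorem}
\begin{proof}
The product $B$ of the tile sets in (T1) and (T2) has both properties. Let $\m{H}$ have generators $y_1,y_2,c$, and $t_b$ for $b\in B$. The relations state that $y_1y_2=y_2y_1$, that $c$ commutes with all the generators, that $c$ and the $t_b$ are related as in (C2), and that $t_b\mt y_it_{b'}y_i^{-1}=\e$ whenever $b'$ may not follow $b$ in the direction $\delta_i$. Write $y^v:=y_1^{v_1}y_2^{v_2}$ for $v\in\Z^2$.

Represent $\m{H}$ on a chain using Theorem~\ref{t:rep}. For each component $\Delta$ of $c$, the colours of the components $\Delta y^v$ form a tiling. Hence $\Z^2$ acts freely on the components, by (T1). Apply Lemma~\ref{l:blocks} with $\m{E}$ generated by the elements $y^vt_by^{-v}$. On each component, $\m{E}$ acts by powers of $c$, so $\m{H}_c$ is Abelian. The quotient $\m{H}/\m{H}_c$ is generated by $y_1$ and $y_2$, and hence $\m{H}\in\vty{A}^2$.

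For a nonempty finite pattern $\pi\colon P\to B$, let $t_\pi:=\bigwedge_{v\in P}y^vt_{\pi(v)}y^{-v}$. If $t_\pi\ne\e$, then $t_\pi$ moves a point in some component, and the tiling obtained from that component extends $\pi$. Conversely, let $\beta$ be a tiling that extends $\pi$. Then $\m{H}$ acts on the chain $\Z^2\times\Z$, where $y^v$ translates the first factor, $c$ adds $1$ in the second, and $t_b$ acts as $c$ over $\beta^{-1}(b)$ and trivially elsewhere. In this action, $t_\pi$ is nontrivial. So $t_\pi\ne\e$ if and only if $\pi$ extends to a tiling, which is undecidable.
\end{proof}

\section{From recursive presentations to finite presentations}\label{s:embedding}

In this section, we prove Theorem~\ref{t:embedding}. Tiles will now carry elements of an $\ell$-group as well as colours, so that a row of tiles can check an infinite list of relations. This alone would give an embedding, but no control over identities: an infinite computation with no starting point may carry arbitrary elements. We therefore arrange for all the elements that occur, whatever their origin, to be tested against the laws of $\vty{V}$, including those produced by the tests themselves. Room for the tests is provided by a tree inside a Baumslag--Solitar group (see~\cite{AK13} for tilings of these groups).

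For $k\ge2$, let
\[
\Gamma:=\langle x,u\mid ux=xu^k\rangle\times\Z^2.
\]
We call the elements of the first factor {\em nodes} and those of the second {\em cells}, and denote the standard generators of the second factor also by $y_1,y_2$. A {\em constraint system} over $\Gamma$ has a finite set $B$ of colours, a finite set $J$ of {\em tracks}, and finitely many constraints. A {\em configuration} in an $\ell$-group $\m{L}$ assigns to each $\gamma\in\Gamma$ a colour $\beta(\gamma)\in B$ and {\em values} $\rho_j(\gamma)\in L$ for $j\in J$, subject to the constraints.

Each constraint specifies a pattern $\pi\colon P\to B$ on a nonempty finite set $P\subseteq\Gamma$. The pattern {\em occurs at} $\gamma$ if $\beta(\gamma\eta)=\pi(\eta)$ for all $\eta\in P$. The constraint either forbids $\pi$ to occur, or specifies an $\ell$-group term $w$ and requires that
\[
w\bigl(\rho_j(\gamma\eta):j\in J,\ \eta\in P\bigr)=\e\quad\text{whenever $\pi$ occurs at $\gamma$.}
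\]
Any requirement that inspects the colours in a fixed finite neighbourhood, and imposes finitely many equations on the values there accordingly, can be expressed by such constraints.

\begin{proposition}\label{p:system}
Let $\vty{V}$ be a finitely based variety of $\ell$-groups, and let $\m{G}\in\vty{V}$ be recursively presented on generators $g_1,\dots,g_m$. For some $k\ge2$, there exist a constraint system over $\Gamma$ with $\{1,\dots,m\}\subseteq J$ and a set $B_*\subseteq B$ such that for every configuration in any $\ell$-group:
\begin{enumerate}
\item[\rm(a)] the set of all values is an $\ell$-subgroup that belongs to $\vty{V}$;
\item[\rm(b)] the restriction of $\beta$ to $\Z^2$ is invariant under no nonzero translation;
\item[\rm(c)] if $\beta(\gamma)\in B_*$, then $\rho_1(\gamma),\dots,\rho_m(\gamma)$ satisfy the relations of $\m{G}$.
\end{enumerate}
Moreover,
\begin{enumerate}
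\item[\rm(d)] there is a configuration in $\m{G}$ with $\beta(\e)\in B_*$ and $\rho_j(\e)=g_j$ for $1\le j\le m$.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $\vty{V}$ is defined by a single equation $\lambda(z_1,\dots,z_q)\eq\e$. We describe the system in three parts; a colour is a tuple recording the finite data from each part. The number $k$ is fixed in the third part.

\smallskip\noindent{\em The tree.}
Each node is either {\em vacant}, or {\em occupied} with a label in $\{0,\dots,k-1\}$, independently of the cell. We require that:
\begin{itemize}
\item $nu$ is occupied if and only if $n$ is, and its label is then that of $n$ plus $1$ modulo $k$;
\item $n$ is occupied if and only if $nx$ has label $0$;
\item all values at vacant nodes are $\e$.
\end{itemize}
The {\em children} of an occupied node $n$ are the nodes $nxu^i$ for $0\le i<k$, and $nxu^i$ has label $i$. Each occupied node $n$ has exactly one parent, namely $nu^{-i}x^{-1}$, where $i$ is its label. We count a node among its own ancestors and descendants.

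If two occupied nodes lie at distance $d$ in a left coset of $\langle u\rangle$, then their parents lie at distance at most $\lceil d/k\rceil$ in a common coset. Now let $n,n'$ be any occupied nodes. We can write $n^{-1}n'=x^au^ix^{-b}$ with $a,b\ge0$, and then the descendants $nx^a$ and $n'x^b$ lie in a common coset. Passing repeatedly to parents, we find that $n$ and $n'$ have ancestors in a common coset. The same follows for any nonempty finite set of occupied nodes. Continuing upwards, these ancestors eventually lie in a set $\{n_0,n_0u\}$. Either $n_0$ and $n_0u$ have the same parent, or $n_0u$ has label $0$. Hence:
\begin{enumerate}
\item[($*$)] For any nonempty finite set of occupied nodes, there is an occupied node $n_0$ such that each member of the set descends from $n_0$ or from a node with label $0$.
\end{enumerate}

\smallskip\noindent{\em The relations of $\m{G}$.}
The colours in this part depend only on the cell. They include a tiling $\tau$ by the tile set in (T1), which ensures (b). There are tracks $1,\dots,m,r,s$, called {\em static}. Whenever $n$ is occupied, their values at $(n,v)$ must equal those at $(nu,v)$ and at $(nx,v)$. By the previous paragraph, the static values are then the same at all occupied nodes. The values on tracks $1,\dots,m$ must also be independent of the cell.

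A relation $t=t'$ is equivalent to $|t^{-1}t'|\le\e$, and hence to finitely many inequalities $w_1\mt\dots\mt w_l\le\e$ between group words. So $\m{G}$ is defined by a computable list of such inequalities. There is therefore a computable infinite sequence $\alpha$ of the commands
\[
\rho_r:=\e,\qquad\rho_r:=\rho_r\rho_j^{\pm1},\qquad\rho_s:=\rho_r,\qquad\rho_s:=\rho_s\mt\rho_r,\qquad\text{check }\rho_s\le\e
\]
(with $1\le j\le m$) that evaluates and checks each of these inequalities at $\rho_1,\dots,\rho_m$ in turn. Add a tiling by the tile set given by (T3) for $\alpha$. Allow cells to be {\em marked}, and marked cells to be {\em initial}. An initial cell must carry the seed. If $v$ is marked, then $v+\delta_1$ must be marked, and at each node, the values of $\rho_r,\rho_s$ at $v+\delta_1$ must result from those at $v$ by the command displayed at $v$. A check leaves these values unchanged and imposes its inequality. Taking $B_*$ to be the set of colours of initial cells, we obtain (c).

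\smallskip\noindent{\em The law of $\vty{V}$.}
Each node carries a {\em mask}, which is a bit of colour at every cell, and a {\em tape}, which is a value on one further track at every cell. We require that $\lambda$ takes the value $\e$ on the tape values at any $q$ horizontally consecutive cells.

A {\em move} at a cell $v$ in a direction $\delta\in\{\delta_1,\delta_2\}$ replaces the pair $(a,b)$ of tape values at $v,v+\delta$ by one of
\[
(b,a),\quad(a,a),\quad(a,ab),\quad(a,a\jn b),\quad(a,a^{-1}),\quad(a,\rho_j),
\]
where $\rho_j$ is the value at $v$ on a static track. Consider the following finite list of operations:
\begin{itemize}
\item {\em reset} the whole mask to $0$ and the whole tape to $\e$;
\item set the whole mask to $1$;
\item translate the mask by one of $\pm\delta_1,\pm\delta_2$;
\item for a given tile $b$, set the mask to $0$ at all cells $v$ with $\tau(v)\ne b$;
\item for a given type of move and direction $\delta$, perform that move at every cell $v$ such that the mask is $1$ at $v$ and $0$ at $v+\delta$.
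\end{itemize}
The pairs of cells affected by the last operation are disjoint, so each operation is given by a local rule. Number the operations $0,\dots,k-1$, listing the reset twice, as both $0$ and $k-1$. We require that the mask and tape at the child with label $i$ of an occupied node $n$ result from those at $n$ by operation $i$.

\smallskip\noindent{\em Proof of {\rm(a)}.}
If all nodes are vacant, then all values are $\e$. Otherwise, let $\m{L}$ be the $\ell$-subgroup generated by the values, and consider any $l_1,\dots,l_q\in L$. By ($*$), there is an occupied node $n_0$ such that $l_1,\dots,l_q$ are given by terms in finitely many static values and tape values at $n_0$. Choose a large finite square $Q$ of cells that contains all the cells involved.

Any single move on a pair $v,v+\delta\in Q$ can be carried out by a sequence of operations that leaves the rest of the tape in $Q$ unchanged. To see this, let $v'\ne v$ be a cell in or adjacent to $Q$. By (T1), there is a vector $w$ with $\tau(v'+w)\ne\tau(v+w)$. Translate the mask by $w$, set it to $0$ wherever the tile is not $\tau(v+w)$, and translate it back. This clears the bit at $v'$, preserves the bit at $v$, and changes no bit from $0$ to $1$. Start with the mask $1$ everywhere, do this for each $v'$, and then apply the operation for the desired move.

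Single moves can permute the contents of $Q$ arbitrarily, copy them, load static values, and apply the $\ell$-group operations. If $Q$ has enough spare cells, they can therefore place $l_1,\dots,l_q$ in consecutive cells. Every finite sequence of operations is carried out along some path descending from $n_0$. So $l_1,\dots,l_q$ occur consecutively on the tape of some node. Hence they are values and $\lambda(l_1,\dots,l_q)=\e$.

\smallskip\noindent{\em Proof of {\rm(d)}.}
Let the occupied nodes be $x^ju^i$ for $i,j\in\Z$, with label $i$ modulo $k$. The requirements on labels hold because $x^ju^ix=x^{j+1}u^{ki}$. Choose $\tau$ and a tiling with the seed at the origin. Mark the cells $(i,0)$ for $i\ge0$, with just the origin initial. At occupied nodes, put $g_j$ on track $j$ for $1\le j\le m$. On tracks $r,s$, execute $\alpha$ along the marked cells, starting from $\e$, and put $\e$ at the other cells. All the checks succeed, both in $\m{G}$ and at vacant nodes.

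The parent of $x^ju^i$ is $x^{j-1}u^{\lfloor i/k\rfloor}$, so every occupied node has an ancestor with label $0$ or $k-1$. Define its mask and tape by applying the prescribed operations, starting with the reset at the nearest such ancestor. At vacant nodes, let the mask be $0$. The constraint for $\lambda$ holds because $\m{G}\in\vty{V}$.
\end{proof}

\begin{theorem}\label{t:embedding}
Let $\vty{V}$ be a finitely based variety of $\ell$-groups. Every finitely generated, recursively presented member of $\vty{V}$ embeds into a finitely presented $\ell$-group that belongs to $\vty{VA}^3$.
\end{theorem}
\begin{proof}
Given such an $\ell$-group $\m{G}$, take the system provided by Proposition~\ref{p:system}. Let $\m{H}$ have generators $x,u,y_1,y_2,u_0,u_1,c$, together with $t_b$ for $b\in B$ and $h_j$ for $j\in J$, and the following relations:
\begin{enumerate}
\item[(R1)] $x,u,y_1,y_2$ satisfy the defining relations of $\Gamma$, and $c$ commutes with all the generators;
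\item[(R2)] $c=\bigvee_bt_b$, and $t_b\mt t_{b'}=\e$ for $b\ne b'$;
\item[(R3)] $u=u_0\jn u_1$, $u_0\mt u_1=\e$, and $u_i\mt x^{-1}u_ix=\e$ for $i\in\{0,1\}$;
\item[(R4)] $|h_j|\le c\le u$ for $j\in J$, and $|y_1|\jn|y_2|\le u$;
\item[(R5)] for each constraint with pattern $\pi\colon P\to B$, writing $t_\pi:=\bigwedge_{\eta\in P}\eta t_{\pi(\eta)}\eta^{-1}$, either $t_\pi=\e$ if it forbids $\pi$, or otherwise
\[
t_\pi\mt\bigl|w(\eta h_j\eta^{-1}:j\in J,\ \eta\in P)\bigr|=\e.
\]
\end{enumerate}
Represent $\m{H}$ on a chain $\Omega$ using Theorem~\ref{t:rep}. Since $c$ is central, $\m{H}$ permutes the components of $c$. It also permutes the components of $u$. Indeed, $x^{-1}ux=u^k$ has the same components as $u$, and the other generators preserve each of them, by (C1). Each component of $c$ lies inside a component of $u$, so we have $\ell$-ideals $\m{H}_c\subseteq\m{H}_u$. We show first that $\m{H}/\m{H}_u$ and $\m{H}_u/\m{H}_c$ are Abelian and that $\m{H}_c\in\vty{VA}$.

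\smallskip\noindent{\em The two quotients.}
The quotient $\m{H}/\m{H}_u$ is generated by $x$, and so is Abelian. By (R3) and (C2), each component of $u$ has colour $0$ or $1$, and $x$ changes this colour. So $x$ fixes no component of $u$. Since these components form a chain, neither does any nonzero power of $x$.

Apply Lemma~\ref{l:blocks} to $u$, the group $\langle x\rangle$, and the $\ell$-subgroup $\m{E}_1$ generated by the $\langle x\rangle$-conjugates of the generators other than $x$. Let $A\cong\Z[1/k]\times\Z^2$ be the Abelian normal subgroup of $\Gamma$ generated by $y_1,y_2$ and the conjugates of $u$. On a component $\Theta$ of $u$, each conjugate of $u_0$ or $u_1$ agrees with an element of $A$, while the conjugates of $c$, $t_b$, and $h_j$ lie in $H_c$. So $\m{E}_1$, and hence $\m{H}_u$, acts on the image of $\Theta$ in $\Omega/c$ as an Abelian $\ell$-group. Since $\m{H}_u$ fixes all points outside the components of $u$, the quotient $\m{H}_u/\m{H}_c$ is Abelian.

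\smallskip\noindent{\em The kernel.}
Let $\Delta$ be a component of $c$. For $\gamma\in\Gamma$, let $\beta(\gamma)$ be the colour of $\Delta\gamma$, and let $\rho_j(\gamma)$ be the restriction of $\gamma h_j\gamma^{-1}$ to $\Delta$. A pattern $\pi$ occurs at $\gamma$ exactly when $\gamma t_\pi\gamma^{-1}$ moves every point of $\Delta$. So the conjugates of the relations (R5) show that this is a configuration in the $\ell$-group of automorphisms of $\Delta$.

We check that $\Gamma$ acts freely on the components of $c$. Suppose that $\Delta\gamma=\Delta$. Then $\gamma$ preserves the component of $u$ that contains $\Delta$, so $\gamma\in A$. Put $\bar u_l:=x^lux^{-l}$, so that $\bar u_l=\bar u_{l+1}^{\,k}$. Replacing $\gamma$ by its inverse if necessary, write $\gamma=\bar u_l^{\,a}y$ with $a\ge0$ and $y\in\Z^2$. Conjugating (R4) shows that $c$ and $y_i^{\pm1}$ lie below every $\bar u_{l'}$. For any $n\in\N$, the element $c^ny^{-1}$ is a product of some number $d$ of these factors, and so
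\[
c^ny^{-1}\le\bar u_{l+d}^{\,d}\le\bar u_l.
\]
If $a>0$, then $c^n\le\gamma$ for all $n$, contradicting $\Delta\gamma=\Delta$. Hence $\gamma\in\Z^2$, and Proposition~\ref{p:system}(b) gives $\gamma=\e$.

Now apply Lemma~\ref{l:blocks} to $c$, the group $\Gamma$, and the $\ell$-subgroup $\m{E}_2$ generated by the $\Gamma$-conjugates of the elements $t_b$ and $h_j$. Its hypothesis holds because $u_0$ and $u_1$ agree on each component of $c$ with $u$ or $\e$. The restriction of $\m{E}_2$ to $\Delta$ is generated by $c$ and the set $L$ of values of the above configuration. By Proposition~\ref{p:system}(a), $L$ forms an $\ell$-group $\m{L}\in\vty{V}$. By (R4), every element of $L$ lies below $c$. Moreover, no $l\in L$ lies above $c$, since this would give $c^2\le l^2\le c$ on $\Delta$. As $c$ is central, the restriction of $\m{E}_2$ is therefore the direct product of the groups $\langle c\rangle$ and $\m{L}$, ordered lexicographically. It belongs to $\vty{VA}$. Hence $\m{H}_c\in\vty{VA}$ and $\m{H}\in\vty{VA}^3$.

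\smallskip\noindent{\em The embedding.}
Let $t_*:=\bigvee_{b\in B_*}t_b$ and define
\[
\hat g_j:=(h_j\mt t_*)\jn t_*^{-1}\qquad(1\le j\le m).
\]
Then $\hat g_j$ agrees with $h_j$ on the components of $c$ with colour in $B_*$, and fixes all other points. By Proposition~\ref{p:system}(c), the assignment $g_j\mapsto\hat g_j$ extends to a homomorphism from $\m{G}$ to $\m{H}$.

To see that it is injective, represent $\m{G}$ on a chain $\Lambda$ and take the configuration from Proposition~\ref{p:system}(d). Order $\Gamma$ by comparing first the exponents of $x$, then the coordinates in $\Z[1/k]$, and finally those in $\Z^2$. This order is invariant on both sides. Define automorphisms of the chain $\Gamma\times\Z\times\Lambda$ as follows:
\begin{itemize}
\item $\Gamma$ acts by right multiplication on the first coordinate;
\item $u_i$ acts as $u$ where the exponent of $x$ is congruent to $i$ modulo $2$, and trivially elsewhere;
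\item $c$ adds $1$ to the second coordinate, and $t_b$ acts as $c$ over $\beta^{-1}(b)$ and trivially elsewhere;
\item $h_j$ sends $(\gamma,n,p)$ to $(\gamma,n,(p)\rho_j(\gamma))$.
\end{itemize}
The relations (R1)--(R4) hold by construction, and (R5) holds because the configuration satisfies the constraints. So we obtain an action of $\m{H}$. In this action, $\hat g_j$ preserves $\{\e\}\times\{0\}\times\Lambda$ and acts there as $g_j$. The homomorphism is therefore injective.
\end{proof}

Taking $\vty{V}=\vty{LG}$ recovers the theorem of Glass~\cite{Gla06}. For proper varieties, we obtain in particular:

\begin{corollary}\label{c:soluble}
A finitely generated soluble $\ell$-group embeds into a finitely presented soluble $\ell$-group if and only if it is recursively presented, and the derived length need increase by at most two. The same equivalence holds with ``normal-valued'' in place of ``soluble''.
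\end{corollary}
\begin{proof}
The relations satisfied by finitely many elements of a finitely presented $\ell$-group can be enumerated, so the condition is necessary.

For sufficiency, the $\ell$-groups whose group reducts have derived length at most $n\ge1$ form a variety defined by one equation. In the proof of Theorem~\ref{t:embedding}, the group reduct of $\m{H}_c$ embeds into a product of groups $\Z\times\m{L}$ with $\m{L}$ in this variety. So $\m{H}$ has derived length at most $n+2$. The variety $\vty{N}$ of normal-valued $\ell$-groups is finitely based, contains $\vty{A}$, and satisfies $\vty{NN}=\vty{N}$ (see~\cite{GHM80,KM94}). Hence $\vty{NA}^3=\vty{N}$.
\end{proof}

Some enlargement of the variety in Theorem~\ref{t:embedding} is unavoidable. Finitely presented Abelian $\ell$-groups embed into free Abelian $\ell$-groups~\cite{Bey77} and are therefore Archimedean, so none of them contains the lexicographically ordered group $\Z\times\Z$. We do not know whether $\vty{VA}^3$ can always be replaced by $\vty{VA}$ or $\vty{VA}^2$.

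\end{document}
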